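\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}
\newtheorem*{theocite}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}

\newcommand{\fin}{\hfill $\Box$}
\newcommand{\HH}{{\rm H}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}

\begin{document}
\title[Asymptotic bounds for Nori's theorem: a short proof]
{A short proof of the asymptotic bounds for Nori's connectivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Otwinowska extended Nori's connectivity theorem to families of degree $d$
hypersurfaces of codimension $c$ in their linear system, under a bound on
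$c$ which is asymptotically optimal as $d\to\infty$. I give a short proof
of her theorem, with explicit constants. Borel's fixed point theorem
reduces it to a computation for a single linear system: the forms which
vanish to high order along a linear subspace. The proof uses neither
Green's hyperplane restriction theorem nor Nori's vanishing theorem.
\end{abstract}

\maketitle
\addtocounter{section}{-1}

\section{Introduction}

\subsection{Nori's connectivity theorem}
Fix a smooth complex projective variety $Y$ of dimension $N+1$ and a very
ample invertible sheaf $\OO(1)$ on it. A morphism
$\phi\colon T\to\PP\HH^0(Y,\OO(d))$ from a smooth algebraic variety $T$
defines a family of hypersurfaces $\X_T\subset\Y_T=Y\times T$. Write
$\Omega^p_{\Y_T,\X_T}$ for the kernel of the restriction map
$\Omega^p_{\Y_T}\to\Omega^p_{\X_T}$.

The Lefschetz theorem, applied to each fiber, shows that the pair
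$(\Y_T,\X_T)$ has no cohomology in degrees at most $N$. Nori found that
this range doubles when the family is general.

\begin{theocite}[Nori \cite{nori}]
Suppose that $\phi$ is smooth and $d\gg0$. Then
$\HH^{q+1}(\Y_T,\Omega^p_{\Y_T,\X_T})=0$ whenever $q<N$ and $p+q<2N$.
Consequently $\HH^{k+1}(\Y_T,\X_T,\QQ)=0$ for $k<2N$.
\end{theocite}

Effective bounds on $d$ are due to Paranjape~\cite{paranjape} and
Nagel~\cite{nagel}. For $Y=\PP^{N+1}$, Voisin~\cite{voisin} allowed the
image of $\phi$ to have a codimension which grows linearly with $d$.

\subsection{Vanishing theorems}
From now on $\phi$ need not be dominant. The standing assumptions are that
$T$ and $\X_T$ are smooth and that
$$\dim{\rm coker}\,d\phi(t)\leq c\qquad\text{for every }t\in T.$$
The individual hypersurfaces may be singular. The purpose of this paper is
to give a simpler proof of the following result.

\begin{theocite}[Otwinowska {\cite[Theorem 1]{O}}]
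Let $0<\varepsilon<1$, $p\geq0$ and $-1\leq q\leq N-1$. There exists
$D=D(\varepsilon,p,Y,\OO(1))$ such that the inequalities
$$d\geq D,\qquad c\leq(1-\varepsilon)\frac{d^{N-q}}{(N-q)!}$$
imply $\HH^{q+1}(\Y_T,\Omega^p_{\Y_T,\X_T})=0$.
\end{theocite}

I prove it in an explicit form. Recall that a coherent sheaf $\F$ is
\emph{$s$-regular} if $\HH^i(\F(s-i))=0$ for all $i\geq1$. Fix an integer
$s$ such that the sheaves $\Omega^j_Y$, $0\leq j\leq N+1$, are all
$s$-regular. Since $\HH^{N+1}(Y,K_Y)\neq0$, one has $s\geq N+2$.

\begin{theo}\label{main}
Let $p\geq 0$ and $-1\leq q\leq N-1$, and put $m=N-q$ and $e=p+s-m$. If
$$d\geq e\qquad\text{and}\qquad c<\binom{d-e+m}{m},$$
then $\HH^{q+1}(\Y_T,\Omega^p_{\Y_T,\X_T})=0$.
\end{theo}

Otwinowska's theorem follows, with any $D\geq(N+1)(p+s)/\varepsilon$.
Indeed, for $d\geq D$ one has $d\geq me/\varepsilon>e>0$, so that
$$\binom{d-e+m}{m}>\frac{(d-e)^m}{m!}
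  \geq\Bigl(1-\frac{me}{d}\Bigr)\frac{d^m}{m!}
  \geq(1-\varepsilon)\frac{d^m}{m!}.$$
Nori's mixed Hodge structure argument then gives the topological statement
of~\cite{O}.

\begin{cor}
Let $0<\varepsilon<1$ and $-1\leq k\leq 2N-1$. If
$$d\geq\frac{(N+1)(2N+s)}{\varepsilon}\qquad\text{and}\qquad
  c\leq(1-\varepsilon)\frac{d^{N-[k/2]}}{(N-[k/2])!},$$
then $\HH^{k+1}(\Y_T,\X_T,\QQ)=0$.
\end{cor}

Two cases indicate how precise the bound is.

\subsubsection{Case $p\geq q\geq N/2$}
If $Y$ contains a linear space of dimension $m$, the hypersurfaces through
it show that the leading term $d^m/m!$ cannot be increased
\cite[Theorem 3]{O}. This construction and the other results of \cite{O}
on algebraic classes are not reconsidered here.

\subsubsection{Case $Y=\PP^3$, $p=q=1$}
One can take $s=4$, and the condition of Theorem~\ref{main} reads $c<d-3$.
This is the sharp threshold of the explicit Noether--Lefschetz
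theorem~\cite{greenNL}.

\subsection{The method and its sources}
The proof in \cite{O} is an induction on $N-q$, $c$ and $N$. It passes to
hyperplane sections of $Y$, where $c$ is controlled by Green's restriction
theorem \cite{greenres} and by an asymptotic study of Macaulay expansions.
It also enlarges the family one parameter at a time. The induction starts
from an effective, twisted version of Nori's theorem.

Here one degeneration replaces all of these steps. The theorem reduces to
the vanishing, in degrees at least $m$, of the hypercohomology of truncated
Koszul complexes attached to a space of forms of codimension at most $c$.
If some space violates this vanishing, then so does a Borel-fixed one. By a
count of monomials, the latter contains all forms vanishing to order $d-e$
along a certain $\PP^{m-1}$, and for these forms the vanishing can be
checked directly. The Borel-fixed space may have base points and need not
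come from a smooth family. This does no harm: the complexes are still
defined, and the base locus has dimension less than $m$.

The individual tools are classical. The reduction to the fibers is
Nori's~\cite{nori}, and the regularity of kernel bundles is used as in
Green~\cite{greenNL} and Paranjape~\cite{paranjape}. Degeneration to
Borel-fixed ideals goes back to Hartshorne~\cite{hartshorne}; it also gives
one of the proofs of Green's restriction theorem~\cite{greengin}. Complexes
which are exact off a small set are used as in
Gruson--Lazarsfeld--Peskine~\cite{GLP}. Regularity bounds for the Koszul
cycles of Borel-fixed ideals, related to Lemma~\ref{model} below, are due
to Bruns--Conca--R\"omer~\cite{BCR} and Conca--Murai~\cite{CM}. To my
knowledge this degeneration has not been applied to the connectivity
theorem before.

\section{Proof of Theorem~\ref{main} and of the Corollary}

\subsection{Two kinds of resolutions}
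Embed $Y$ in $\PP=\PP^n$ by $\OO(1)$, and let $S_d=\HH^0(\PP,\OO(d))$.

\subsubsection{Linear resolutions}\label{linear}
If $\F$ is a $\rho$-regular sheaf on $\PP$, then the map
$\HH^0(\F(\rho))\otimes\OO(-\rho)\to\F$ is onto and its kernel is
$(\rho+1)$-regular \cite[\S1.8]{laz}. Iterating, one obtains a resolution
of $\F$ whose term in degree $-l$ is a sum of copies of $\OO(-\rho-l)$. It
is finite by Hilbert's syzygy theorem. I call it a \emph{linear resolution}
of $\F$.

\subsubsection{Truncated Koszul complexes}\label{koszul}
Let $E$ be a vector bundle on $Y$ or on $\PP$, with a map
$\alpha\colon E\to\OO(d)$. For $p\in\ZZ$ let $C_p(E)$ be the complex
$$\cdots\longrightarrow(\Lambda^{p+3}E)(-2d)\longrightarrow
  (\Lambda^{p+2}E)(-d)\longrightarrow\Lambda^{p+1}E.$$
The last term is in degree $0$, the differential $\partial$ is contraction
with $\alpha$, and negative exterior powers are zero. Two properties will
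be used.

\begin{itemize}
\item[(a)] Over the open set where $\alpha$ is onto, the next differential
$\partial\colon\Lambda^{p+1}E\to(\Lambda^pE)(d)$ makes $C_p(E)$ a
resolution of $(\Lambda^p\ker\alpha)(d)$. This is the exactness of the
Koszul complex.
\item[(b)] Given a second map $E'\to\OO(d)$, the complex
$C_p(E\oplus E')$ has a finite filtration with graded pieces
$C_{p-j}(E)\otimes\Lambda^jE'$, $j\geq0$. Its $j$-th step is spanned by the
wedge products with at most $j$ factors from $E'$.
\end{itemize}
For a subspace $W\subset S_d$, I write $C_p(W)$ for the complex on $\PP$
defined by the evaluation map $W\otimes\OO\to\OO(d)$.

\subsection{Reduction to projective space}
Theorem~\ref{main} is a consequence of the following statement, in which
neither $Y$ nor $T$ appears.

\begin{prop}\label{key}
Let $1\leq m\leq n$ and $0\leq e\leq d$. Every subspace $W\subset S_d$ of
codimension less than $\binom{d-e+m}{m}$ satisfies
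\begin{equation}\label{good}
\hyp^i(\PP,C_p(W)(a))=0\quad\text{for all }p,i,a\in\ZZ
\text{ with }i\geq m\text{ and }i+a\geq p-e.
\end{equation}
\end{prop}

I first deduce the theorem from it.

\subsubsection{Restriction to a fiber}
Since $\X_T$ is a smooth divisor in $\Y_T$, a computation in local
coordinates gives
$\Omega^p_{\Y_T,\X_T}=\Omega^p_{\Y_T}(\log\X_T)(-\X_T)$. This is a vector
bundle with dual $(\Lambda^p\Theta)(\X_T)$, where $\Theta$ is the bundle of
vector fields on $\Y_T$ tangent to $\X_T$. Let $\Theta_t$ be the
restriction of $\Theta$ to $Y\times\{t\}$. It suffices to prove that for
every $t\in T$
\begin{equation}\label{fiber}
\HH^i(Y,\Lambda^p\Theta_t\otimes K_Y(d))=0\qquad\text{for }i\geq m.
\end{equation}
Indeed, by Serre duality the restriction of $\Omega^p_{\Y_T,\X_T}$ to each
fiber then has no cohomology in degrees at most $N+1-m=q+1$. By base change
its direct images on $T$ vanish in these degrees, and the Leray spectral
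sequence gives the theorem.

\subsubsection{The bundle $\Theta_t$ as a kernel}
Shrink $T$ around $t$ and lift $\phi$ to a map
$f\colon T\to\HH^0(Y,\OO(d))$. Then $f$ is a section of $\OO_{\Y_T}(d)$
with divisor $\X_T$. The differential operators of order at most one on
$\OO_{\Y_T}(d)$ form a vector bundle $\mathcal D$, with symbol sequence
$$0\to\OO_{\Y_T}\to{\mathcal D}\to T_{\Y_T}\to0.$$
Applying an operator to $f$ defines a linear map
${\mathcal D}\to\OO_{\Y_T}(d)$. Locally it is $\xi+g\mapsto\xi(f)+gf$, for
a vector field $\xi$ and a function $g$. This map is onto because $\X_T$ is
smooth, and the symbol identifies its kernel with $\Theta$. Restriction to
$Y\times\{t\}$ therefore gives an exact sequence of vector bundles
$$0\to\Theta_t\to E\to\OO_Y(d)\to0$$
with the following properties.

\begin{itemize}
\item[(i)] The sheaves $\F_j=\Lambda^jE\otimes K_Y$ are $s$-regular. For
$E$ is an extension of $T_Y\oplus\OO_Y^{\dim T}$ by $\OO_Y$, so that $\F_j$
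is an iterated extension of sheaves
$\Lambda^kT_Y\otimes K_Y\simeq\Omega_Y^{N+1-k}$.
\item[(ii)] The image $V$ of $\HH^0(Y,E)\to\HH^0(Y,\OO(d))$ has codimension
at most $c$. For the identity operator and the derivations along $T$ are
sections of $E$, so that $V$ contains $f(t)$ and the image of $df(t)$.
\end{itemize}

\subsubsection{Proof of Theorem~\ref{main}}
Let $W\subset S_d$ be the inverse image of $V$. It has codimension at most
$c$. Put $W_Y=W\otimes\OO_Y$. The evaluation map $W_Y\to\OO_Y(d)$ lifts to
$E$, so the surjection $W_Y\oplus E\to\OO_Y(d)$ has kernel isomorphic to
$W_Y\oplus\Theta_t$. By \ref{koszul}(a), the group in \eqref{fiber} is thus
a direct summand of
$$\hyp^i(Y,C_p(W_Y\oplus E)\otimes K_Y).$$
By \ref{koszul}(b), it is enough to show that
$\hyp^i(\PP,C_{p-j}(W)\otimes\F_j)=0$ for $i\geq m$ and $j\geq0$, where
$\F_j$ is viewed as a sheaf on $\PP$. The terms of $C_{p-j}(W)$ are locally
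free, so $\F_j$ may be replaced by the linear resolution provided by (i).
One is left with the groups
$$\hyp^{i+l}(\PP,C_{p-j}(W)(-s-l)),\qquad i\geq m,\quad j,l\geq0.$$
They vanish by Proposition~\ref{key}, since
$(i+l)+(-s-l)\geq m-s=p-e\geq(p-j)-e$.
\fin

\subsection{Proof of Proposition~\ref{key}}
Let $x_0,\dots,x_n$ be coordinates on $\PP$, put $r=n-m$, and let
$$W_0=S_d\cap(x_0,\dots,x_r)^{d-e}.$$
Call a subspace of $S_d$ \emph{Borel-fixed} if it is stable under the group
of invertible linear substitutions which send each $x_j$ into the span of
$x_0,\dots,x_j$. Two lemmas are needed.

\begin{lemme}\label{count}
A Borel-fixed subspace $W\subset S_d$ of codimension less than
$\binom{d-e+m}{m}$ contains $W_0$.
\end{lemme}

\begin{lemme}\label{model}
The space $W_0$ satisfies \eqref{good}.
\end{lemme}

Grant them for the moment. Fix $p,i,a$ as in \eqref{good}, and let $G$ be
the Grassmannian of subspaces of $S_d$ of a given codimension less than
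$\binom{d-e+m}{m}$. The complexes $C_p(W)(a)$ are the fibers of a bounded
complex of vector bundles on $\PP\times G$. The dimension of their $i$-th
hypercohomology is therefore upper semicontinuous on $G$
\cite[7.7.5]{EGA}, and the set
$$\Sigma=\{W\in G\ :\ \hyp^i(\PP,C_p(W)(a))\neq0\}$$
is closed. It is also stable under ${\rm GL}_{n+1}$.

Suppose that $\Sigma$ is not empty. A connected solvable linear algebraic
group acting on a non-empty projective variety has a fixed point
\cite[Theorem 10.4]{borel}, so $\Sigma$ contains a Borel-fixed subspace
$W$. By Lemma~\ref{count} one can write $W=W_0\oplus W'$. By
\ref{koszul}(b), the complex $C_p(W)(a)$ is filtered with graded pieces
$C_{p-j}(W_0)(a)\otimes\Lambda^jW'$, $j\geq0$. Each of these has
$\hyp^i=0$ by Lemma~\ref{model}, which contradicts $W\in\Sigma$.
\fin

\subsection{Proof of the lemmas}

\subsubsection{Proof of Lemma~\ref{count}}
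The space $W$ is spanned by monomials, because it is stable under diagonal
matrices. For $i<j$, the substitution $x_j\mapsto x_j+x_i$ then shows that
a monomial of $W$ stays in $W$ when one factor $x_j$ is replaced by $x_i$.

There are $\binom{d-e+m}{m}$ monomials $v\,x_n^e$ with $v$ of degree $d-e$
in the $m+1$ variables $x_r,\dots,x_n$. Hence one of them lies in $W$. By
lowering indices one can turn $v$ into any monomial of degree $d-e$ in
$x_0,\dots,x_r$, and $x_n^e$ into any monomial of degree $e$. The resulting
products span $W_0$.
\fin

\subsubsection{Proof of Lemma~\ref{model}}
Let $Z\simeq\PP^{m-1}$ be the subspace $x_0=\dots=x_r=0$. The following
remark will be applied three times.

\begin{itemize}
\item[$(*)$] \emph{Let $R$ be a bounded complex of coherent sheaves in
degrees $\leq0$, and let $R\to\F$ be a morphism to a coherent sheaf which
is a quasi-isomorphism outside $Z$. For $i\geq m$ the map
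$\hyp^i(R)\to\HH^i(\F)$ is surjective. It is bijective if $R^0\to\F$ is
onto.}
\end{itemize}
Indeed, the cohomology sheaves of the cone are supported on $Z$ and lie in
degrees $\leq0$ (in degrees $\leq-1$ if $R^0\to\F$ is onto). As
$\dim Z=m-1$, the cone has no hypercohomology in degrees $\geq m$
(respectively $\geq m-1$).

Put $J={\mathcal I}_Z^{d-e}(d)$, so that $W_0=\HH^0(J)$. The ideal
$(x_0,\dots,x_r)^{d-e}$ is $(d-e)$-regular: in $\C[x_0,\dots,x_r]$ it is a
truncation of the ring, and adding variables does not change regularity.
Hence $J$ is $(-e)$-regular, and in particular $0$-regular. By \ref{linear}
there is an exact sequence
$$0\longrightarrow M\longrightarrow W_0\otimes\OO
  \stackrel{\alpha}{\longrightarrow}J\longrightarrow0$$
in which $M$ is $1$-regular. Outside $Z$ one has $J=\OO(d)$, and $M$ is
locally free.

Fix $p,i,a$ as in \eqref{good}, and let $B$ be the image of
$\partial\colon\Lambda^{p+1}W_0\otimes\OO\to\Lambda^pW_0\otimes\OO(d)$. By
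\ref{koszul}(a) and $(*)$,
$$\hyp^i(C_p(W_0)(a))\simeq\HH^i(B(a)).$$
If $p<0$ then $B=0$, so assume $p\geq0$. For local sections $\mu$ of
$\Lambda^pM$ and $w$ of $W_0\otimes\OO$ one has
$\mu\otimes\alpha(w)=\partial(w\wedge\mu)$. The natural map
$\Lambda^pM\otimes J\to\Lambda^pW_0\otimes\OO(d)$ thus takes values in $B$,
and outside $Z$ it is an isomorphism onto $B$. By $(*)$, the group
$\HH^i(B(a))$ is a quotient of $\HH^i(\Lambda^pM\otimes J(a))$. In
characteristic zero the latter is a direct summand of
$\HH^i(M^{\otimes p}\otimes J(a))$.

Finally, let $R$ be the tensor product of $p$ copies of a linear resolution
of $M$ (with $\rho=1$) and of a linear resolution of $J$ (with $\rho=-e$).
The map $R\to M^{\otimes p}\otimes J$ is a quasi-isomorphism outside $Z$.
The term of $R(a)$ in degree $-l$ is a sum of copies of $\OO(a+e-p-l)$, and
$$\HH^{i+l}(\PP,\OO(a+e-p-l))=0,$$
because $i+l\geq1$ and $a+e-p-l\geq-(i+l)$. Hence $\hyp^i(R(a))=0$, and
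$(*)$ gives $\HH^i(M^{\otimes p}\otimes J(a))=0$.
\fin

\subsection{Proof of the Corollary}
This is the argument of \cite[\S1]{nori}. Since $d\geq N+1$, the numbers
$d^m/m!$ do not decrease as $m$ runs from $1$ to $N+1$. Theorem~\ref{main}
and the estimate which follows it therefore give
$\HH^{q+1}(\Y_T,\Omega^p_{\Y_T,\X_T})=0$ for $p+q=k$ and
$-1\leq q\leq[k/2]$. With $h=k-[k/2]$, it follows that
$\hyp^{k+1}(\Y_T,\Omega^{\bullet\geq h}_{\Y_T,\X_T})=0$. The image of this
group in $H=\HH^{k+1}(\Y_T,\X_T,\C)$ contains the step $F^hH$ of the Hodge
filtration \cite[\S1]{nori}, so $F^hH=0$.

As $\X_T$ and $\Y_T$ are smooth, the exact sequence of the pair shows that
the weights of $H$ are at least $k$ \cite{deligne}. If $H$ were not zero,
then by Hodge symmetry it would have a Hodge type $(u,v)$ with $u\geq v$
and $u+v\geq k$. This would force $u\geq h$, contrary to $F^hH=0$.
\fin

\begin{thebibliography}{99}

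\bibitem{borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate
Texts in Math. 126, Springer, 1991.

\bibitem{BCR} W. Bruns, A. Conca, T. R\"omer, \emph{Koszul cycles},
arXiv:1009.1230.

\bibitem{CM} A. Conca, S. Murai, \emph{Regularity bounds for Koszul
cycles}, arXiv:1203.1783.

\bibitem{deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ.
Math. IH\'ES 40 (1971), 5--57, and 44 (1974), 5--77.

\bibitem{greenNL} M. Green, \emph{A new proof of the explicit
Noether--Lefschetz theorem}, J. Differential Geom. 27 (1988), 155--159.

\bibitem{greenres} M. Green, \emph{Restrictions of linear series to
hyperplanes, and some results of Macaulay and Gotzmann}, Lecture Notes in
Math. 1389, Springer, 1989, 76--86.

\bibitem{greengin} M. Green, \emph{Generic initial ideals}, in: Six
lectures on commutative algebra, Progr. Math. 166, Birkh\"auser, 1998,
119--186.

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
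alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem{GLP} L. Gruson, R. Lazarsfeld, C. Peskine, \emph{On a theorem of
Castelnuovo, and the equations defining space curves}, Invent. Math. 72
(1983), 491--506.

\bibitem{hartshorne} R. Hartshorne, \emph{Connectedness of the Hilbert
scheme}, Publ. Math. IH\'ES 29 (1966), 5--48.

\bibitem{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{nagel} J. Nagel, \emph{Effective bounds for Hodge-theoretic
connectivity}, J. Algebraic Geom. 11 (2002), 1--32.

\bibitem{nori} M. V. Nori, \emph{Algebraic cycles and Hodge theoretic
connectivity}, Invent. Math. 111 (1993), 349--373.

\bibitem{O} A. Otwinowska, \emph{Asymptotic bounds for Nori's connectivity
theorem}, J. Algebraic Geom. 14 (2005), 643--661. References are to the
version arXiv:math/0403150.

\bibitem{paranjape} K. H. Paranjape, \emph{Cohomological and
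cycle-theoretic connectivity}, Ann. of Math. 139 (1994), 641--660.

\bibitem{voisin} C. Voisin, \emph{A geometric application of Nori's
connectivity theorem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004),
637--656.

\end{thebibliography}

\end{document}
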